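\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\renewcommand*{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}
\newcommand*\de{\mathop{}\!\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\vol}{\mathrm{vol}}
\newcommand{\poly}{P_{n,d}^\beta}
\newcommand{\polyplus}{P_{n+1,d}^\beta}
\newcommand{\ball}{\mathbb{B}^d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{A short proof of the phase transition\\ for the volume of beta polytopes}}
\author{Claude}
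\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bonnet, Kabluchko and Turchi proved that the convex hull of
$(d/(2x+o(1)))^{d/2+\beta}$ independent beta-distributed points fills an expected
proportion $e^{-x}+o(1)$ of the unit ball of $\R^d$ as $d\to\infty$, for every
sequence $\beta=\beta(d)\ge-1$. We give a short, self-contained proof of this
theorem. It needs no formula for the expected volume and no Gamma function, and
its only tool from convexity is Carath\'eodory's theorem. The argument also gives
an explicit error bound, valid for any number of points.

\bigskip
\noindent\textbf{Keywords}. Beta polytope, Carath\'eodory's theorem, expected
volume, half-space depth, phase transition.

\noindent\textbf{MSC 2020}. Primary 52A23; Secondary 52A22, 60D05.
\end{abstract}

\section{Introduction}

How many random points of a high-dimensional convex body are needed before their
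convex hull takes up a given fraction of it? We consider this question for the
beta polytope $\poly$, which is spanned by $n$ independent points of the unit ball
$\ball$ with density proportional to $(1-\norm{y}^2)^\beta$. The quantity of
interest is
\begin{equation}\label{eq:ratio}
    \frac{\E\vol_d(\poly)}{\vol_d(\ball)} .
\end{equation}

The study of such volume thresholds began with the work of Dyer, F\"uredi and
McDiarmid \cite{DFM} on the cube. Their guiding principle is that a point is
likely to be covered by the hull when $n$ is much larger than the reciprocal of
its \emph{depth}, the least probability of a half-space containing it, and
unlikely when $n$ is much smaller. Pivovarov \cite{Piv} applied this method to
the sphere. Bonnet, Chasapis, Grote, Temesvari and Turchi \cite{BCGTT} applied it
to beta polytopes, and found that \eqref{eq:ratio} passes from $0$ to $1$ at
$\log n\sim(\frac d2+\beta)\log d$. More recently, Hayakawa, Lyons and Oberhauser
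\cite{HLO} proved a pointwise form of the principle for arbitrary distributions,
and Pafis \cite{Pafis} gave a depth criterion for sharp thresholds in general
convex bodies.

The profile of the transition was determined by Bonnet, Kabluchko and Turchi
\cite{BKT}: the ratio \eqref{eq:ratio} tends to $e^{-x}$ when
$n=(d/(2x+o(1)))^{d/2+\beta}$. Their proof, the only one we know of, takes a
different route. It starts from an exact integral formula for $\E\vol_d(\poly)$
due to Kabluchko, Temesvari and Th\"ale \cite{KTT}. The integral is split into
three ranges and evaluated up to a factor $1+o(1)$, with the help of seven lemmas
and the law of large numbers.

We show that the depth principle already gives the profile, and that a crude form
of it is enough. A uniform point of $\ball$ has norm $e^{-S/d}$, where $S$ is a
standard exponential variable. In the above regime, $n$ times the depth of a
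point of norm $e^{-s/d}$ equals
\[
    \Bigl(\frac sx+o(1)\Bigr)^{z},\qquad\text{where } z=\frac{d+1}2+\beta .
\]
This is exponentially small in $z$ for $s<x$ and exponentially large for $s>x$.
The limit of \eqref{eq:ratio} is therefore $\P(S>x)=e^{-x}$, and every estimate
along the way may lose a power of $z$. With so much room, the depth can be
estimated in one line, and the principle itself follows from a union bound and a
leave-one-out argument. These tools are known in substance, and their sources are
given in Remark~\ref{rem:credit}. Our contribution is to observe that they yield
the whole theorem of \cite{BKT}.

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:result} contains
the theorem and a non-asymptotic version of it, and both are proved in
Section~\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

We write $\ip{\cdot,\cdot}$, $\norm{\cdot}$ and $\vol_d$ for the scalar product,
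the norm and the Lebesgue measure of $\R^d$, and $a\sim b$ if $a/b\to1$ as
$d\to\infty$. Throughout, $d\ge3$, $\beta\ge-1$ and
\[
    z\coloneqq\frac{d+1}{2}+\beta .
\]
Since $2z\ge d-1$, we have $z\ge1$ and $d+1\le4z$, and $z\to\infty$ as
$d\to\infty$ however $\beta$ depends on $d$.

Let $X_1,X_2,\ldots$ be independent points with the beta distribution. For
$\beta>-1$ this means that their density is proportional to $(1-\norm{y}^2)^\beta$
on the open unit ball, and for $\beta=-1$ that they are uniform on the unit
sphere. For $n\ge1$ we set $\poly\coloneqq\conv\{X_1,\ldots,X_n\}$.

By rotation invariance, the probability
\[
    q(r)\coloneqq\P(\ip{X_1,u}\ge r),\qquad r\in[0,1),
\]
is the same for all unit vectors $u$. The variable $\ip{X_1,u}$ has density
proportional to $(1-t^2)^{z-1}$ on $(-1,1)$. Indeed, put $\rho=\sqrt{1-t^2}$. For
$\beta>-1$, the integral of $(\rho^2-\norm{w}^2)^\beta$ over the slice
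$\{w\in\R^{d-1}:\norm{w}<\rho\}$ is proportional to $\rho^{2\beta+d-1}$, by
scaling. For $\beta=-1$, the zone of the sphere between the heights $t$ and
$t+\de t$ has radius $\rho$ and width $\de t/\rho$, so its area is proportional
to $\rho^{d-3}\de t$. Hence
\begin{equation}\label{eq:q}
    q(r)=\frac{J(r)}{2J(0)},\qquad\text{where }
    J(r)\coloneqq\int_r^1(1-t^2)^{z-1}\de t .
\end{equation}

Finally, we recall Carath\'eodory's theorem: each point of the convex hull of a
set $A\subset\R^d$ is a convex combination of at most $d+1$ points of $A$.

\section{The main result and a related estimate}\label{sec:result}

The following is Theorem~3.1 of \cite{BKT}.

\begin{theorem}[Bonnet, Kabluchko and Turchi]\label{thm:main}
Let $x\in(0,\infty)$ be fixed and let $\beta=\beta(d)\ge-1$ be arbitrary. If the
natural numbers $n=n(d)$ satisfy
\begin{equation}\label{eq:n}
    n=\Bigl(\frac{d}{2x+o(1)}\Bigr)^{d/2+\beta}
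\end{equation}
as $d\to\infty$, then
\[
    \lim_{d\to\infty}\frac{\E\vol_d(\poly)}{\vol_d(\ball)}=e^{-x}.
\]
\end{theorem}

Our argument also gives the next estimate, which is not needed for the theorem.

\begin{proposition}\label{prop:rate}
For all $d\ge3$, $\beta\ge-1$ and $n\ge1$,
\[
    \biggl|\frac{\E\vol_d(\poly)}{\vol_d(\ball)}
    -\bigl(1-n^{-1/z}\bigr)^{d/2}\biggr|\le\frac{4+3\log z}{z}.
\]
\end{proposition}

\begin{remark}
The error is $O(\log d/d)$, uniformly in $n$ and $\beta$. In particular,
\eqref{eq:ratio} tends to $e^{-x}$ whenever $\frac d2n^{-1/z}\to x\in[0,\infty]$,
and the cases $x=0$ and $x=\infty$ contain the volume threshold of \cite{BCGTT}.
The main term is the normalized volume of a ball of radius $\sqrt{1-n^{-1/z}}$.
For $\beta=0$ and a Poisson number of points, Calka and Dadoun \cite{CD} found
that the same radius describes the support function of the polytope.
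\end{remark}

\section{Proofs}\label{sec:proofs}

The first lemma determines $q$ up to powers of $z$.

\begin{lemma}\label{lem:cap}
For every $r\in[0,1)$,
\[
    \frac{(1-r^2)^z}{4z}\le q(r)\le z\,(1-r^2)^z .
\]
\end{lemma}

\begin{proof}
Since $z\ge1$, the integrand of $J$ is non-increasing on $[0,1)$, and
\[
    \frac{(1-r^2)^z}{2z}=\int_r^1t\,(1-t^2)^{z-1}\de t
    \le J(r)\le(1-r)(1-r^2)^{z-1}\le(1-r^2)^z .
\]
In particular $1/z\le2J(0)\le2$. Now use \eqref{eq:q}.
\end{proof}

The second lemma is the depth principle.

\begin{lemma}\label{lem:point}
For every $n\ge1$ and every $y\in\R^d$ of norm $r<1$,
\[
    \P(y\in\poly)\le n\,q(r)
    \qquad\text{and}\qquad
    \P(y\notin\poly)\le\frac{d+1}{(n+1)\,q(r)} .
\]
\end{lemma}

\begin{proof}
Write $y=ru$ with $\norm{u}=1$. If $y\in\poly$, then $\ip{X_i,u}\ge r$ for some
$i\le n$. The union bound gives the first inequality.

For the second, call an index $i\le n+1$ \emph{essential} if deleting $X_i$ from
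the list $X_1,\ldots,X_{n+1}$ strictly increases the distance from $y$ to the
convex hull of the list. By Carath\'eodory's theorem, the point of $\polyplus$
nearest to $y$ is a convex combination of at most $d+1$ members of the list, and
it stays in the hull when any other member is deleted. So at most $d+1$ indices
are essential. All indices are equally likely to be essential, whence
\begin{equation}\label{eq:essential}
    \P(n+1\text{ is essential})\le\frac{d+1}{n+1}.
\end{equation}

Now condition on $X_1,\ldots,X_n$ and suppose that $y\notin\poly$. Let $p$ be the
point of $\poly$ nearest to $y$, and let $v\coloneqq(y-p)/\norm{y-p}$. With
conditional probability $q(r)$ we have $\ip{X_{n+1},v}\ge r$. In that case
$\ip{X_{n+1}-p,v}>0$, because $r\ge\ip{y,v}>\ip{p,v}$. Thus $X_{n+1}-p$ makes an
acute angle with $y-p$, and a small step from $p$ towards $X_{n+1}$ gives a point
of $\polyplus$ strictly closer to $y$ than $p$. This means that $n+1$ is
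essential. Therefore
\[
    \P(n+1\text{ is essential})\ge q(r)\,\P(y\notin\poly),
\]
and comparison with \eqref{eq:essential} finishes the proof.
\end{proof}

For $\norm{y}<1$ put $\theta(y)\coloneqq n^{1/z}(1-\norm{y}^2)$. As $d+1\le4z$,
the two lemmas combine to give
\begin{equation}\label{eq:key}
    \P(y\in\poly)\le z\,\theta(y)^{z}
    \qquad\text{and}\qquad
    \P(y\notin\poly)\le16z^2\,\theta(y)^{-z}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a unit vector $u\in\R^d$ and let $y_s\coloneqq e^{-s/d}u$ for $s>0$. By
Fubini's theorem, rotation invariance and the substitution $r=e^{-s/d}$,
\begin{equation}\label{eq:polar}
    \frac{\E\vol_d(\poly)}{\vol_d(\ball)}
    =d\int_0^1\P(ru\in\poly)\,r^{d-1}\de r
    =\int_0^\infty\P(y_s\in\poly)\,e^{-s}\de s .
\end{equation}
The exponent in \eqref{eq:n} is $z-\frac12$, and $(\log d)/z\to0$. Hence
$n^{1/z}\sim d/(2x)$, and for each fixed $s>0$,
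\[
    \theta(y_s)=n^{1/z}\bigl(1-e^{-2s/d}\bigr)\longrightarrow\frac sx
    \qquad\text{as }d\to\infty .
\]
Since $z\to\infty$, it follows from \eqref{eq:key} that $\P(y_s\in\poly)$ tends
to $0$ if $s<x$ and to $1$ if $s>x$. By dominated convergence, \eqref{eq:polar}
tends to $\int_x^\infty e^{-s}\de s=e^{-x}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Let $Y$ be uniform in $\ball$ and independent of the $X_i$, so that
\eqref{eq:ratio} equals $\P(Y\in\poly)$. Let $T\coloneqq\log\theta(Y)$. For
$t<(\log n)/z$ and $w\coloneqq n^{-1/z}e^t$ we have $\P(T>t)=(1-w)^{d/2}$, so the
density of $T$ at $t$ is
\[
    \frac d2\,w\,(1-w)^{d/2-1}\le\int_0^w\frac d2\,(1-a)^{d/2-1}\de a\le1 .
\]
For larger $t$ the density vanishes. Put $\delta\coloneqq\log(16z^3)/z$. By
\eqref{eq:key}, $\P(Y\in\poly\mid Y)\le1/z$ on the event $\{T\le-\delta\}$, and
$\P(Y\notin\poly\mid Y)\le1/z$ on the event $\{T>\delta\}$. Consequently,
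\[
    \P(T>\delta)-\frac1z\le\P(Y\in\poly)\le\P(T>-\delta)+\frac1z .
\]
By the bound on the density, both $\P(T>\delta)$ and $\P(T>-\delta)$ are within
$\delta$ of $\P(T>0)=(1-n^{-1/z})^{d/2}$. Finally,
$\delta+1/z\le(4+3\log z)/z$ because $\log16<3$.
\end{proof}

\begin{remark}\label{rem:credit}
Lemma~\ref{lem:cap} is a rough form of \cite[Lemma~2.2]{BCGTT}, where sharper
bounds are derived from an inequality for the Gamma function. The union bound in
Lemma~\ref{lem:point} goes back to \cite{DFM}. The second inequality of that lemma
is closest to \cite[Theorem~14]{HLO}, by which a point of depth $\alpha>0$ lies in
the hull of $n\ge3d/\alpha$ independent samples with probability greater than
$1-2^{-d}$. The proof there also uses the nearest point of the hull and the
symmetry of the sample. That result, or the union bound over possible facets in
\cite{DFM}, could be used here instead, at the price of a longer argument. The
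double counting of essential indices comes from randomized geometric
optimization: it is an instance of the sampling lemma of G\"artner and Welzl
\cite{GW}, which has its roots in work of Clarkson \cite{Clarkson}.
\end{remark}

\end{document}
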